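\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}

\title[The critical wave equation outside illuminated obstacles]
{A short proof of $L^6$ decay for the critical wave equation outside illuminated obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abou Shakra proved that finite energy solutions of the defocusing quintic wave
equation tend to zero in $L^6$ outside a class of non star-shaped obstacles in
$\R^3$. We give a short proof under the same geometric condition. It uses one
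time-independent multiplier with a concave weight, and needs neither flux
estimates on cones nor a Gronwall argument. It also gives an explicit bound on
the potential energy, which is $O(t^{-1}\log t)$ for compactly supported data.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\R^3$ be a compact obstacle with smooth boundary and connected
complement $\Omega$. We consider real solutions of
\begin{equation}\label{nlw}
\Box u=(\partial_t^2-\Delta)u=-u^5\quad\text{in }\R\times\Omega,
\qquad u|_{\R\times\partial\Omega}=0,
\end{equation}
in the usual finite energy class
\[
(u,\partial_tu)\in C\big(\R;\dot H^1_0(\Omega)\times L^2(\Omega)\big),
\qquad u\in L^5_{\rm loc}\big(\R;L^{10}(\Omega)\big).
\]
Here $\dot H^1_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ for the norm
$\|\nabla\cdot\|_{L^2}$. Such solutions conserve the energy
\[
E=\int_\Omega e(u)\,dx,\qquad
e(u)=\frac{|\partial_tu|^2}{2}+\frac{|\nabla u|^2}{2}+\frac{u^6}{6}.
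\]

Global existence in $\R^3$ is due to Grillakis \cite{G90} for smooth data and to
Shatah and Struwe \cite{SS94} for finite energy data. Smith and Sogge \cite{SS95}
treated strictly convex obstacles. The theorem of Burq, Lebeau and Planchon
\cite{BLP08}, together with finite speed of propagation, covers every smooth
obstacle.

The main step towards scattering is to show that $\|u(t)\|_{L^6}\to0$. Bahouri and
Shatah \cite{BS98} proved this in $\R^3$, and Bahouri and G\'erard \cite{BG99}
deduced scattering from it. Blair, Smith and Sogge \cite{BSS09} extended both
results to star-shaped obstacles. Abou Shakra \cite{AS} then treated obstacles
that are illuminated, in the sense of Bloom and Kazarinoff \cite{BK74} and Liu
\cite{L87}, by a convex body satisfying condition \eqref{pinch} below. Later,
Lafontaine \cite{La} reduced scattering to the decay of time averages of the
local energy, and proved that decay for a different class of obstacles, defined
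by the gauges of certain ellipsoids. Lafontaine and Laurent \cite{LL} obtained
scattering outside two strictly convex obstacles, under a symmetry assumption, by
concentration-compactness. They state the general non-trapping case as a
conjecture.

The proof in \cite{AS} uses the multiplier method of Morawetz \cite{M61}. The
radius $|x|$ is replaced by a shifted distance $\rho$ to the illuminating surface,
and the resulting dilation identity is integrated over truncated cones. The
curvature of the surface produces errors of the wrong sign. They are rearranged
by weighted integrations by parts on the time slices, on the mantle and inside
the cone, and are then controlled by a Gronwall argument.

We keep the function $\rho$ of \cite{AS}, but absorb these errors pointwise by the
choice of a weight. For a given time $T$ we use the functional
\[
\M(t)=-\int_\Omega f(\rho)\,\partial_tu
\Big(\nabla\rho\cdot\nabla u+\frac u\rho\Big)dx,
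\]
where $f(r)$ is a concave function equal to $\min(r,T)+O(\log T)$. One integration
by parts gives $\M(T)\ge TE-o(T)$. The Cauchy--Schwarz inequality gives
$\M(T)\le(T+o(T))(E-\frac16\int u^6(T))$. Hence $\int u^6(T)\to0$.

In the whole space, the weight $\min(|x|,R)$ is due to Perthame and Vega
\cite{PV99}. The idea of taking $R=T$, so that the space-time integral uses up
almost all of the energy, appears in the work of Li and Shen \cite{LS}; see also
\cite{LSW}. Concave radial weights are also familiar from local energy estimates,
for instance in \cite{MS06}. What we add is the inequality of
Proposition~\ref{prop} in the illuminated geometry, and the logarithmic correction
of the weight in \eqref{weight}, which cancels the curvature term.

We write $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants implied by $\lesssim$,
$\simeq$ and $O(\cdot)$ in Sections 1--3 depend only on the obstacle and the
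illuminating body. Illumination and the number $s_0$ are defined in
Section~\ref{sec:geom}. The results are as follows.

\begin{theorem}\label{main}
Let $V$ be illuminated from the exterior by a strictly convex body $C$. Let
$0<\rho_1\le\rho_2<\infty$ be the principal radii of curvature of $\partial C$, put
$\rho_{2M}=\max_{\partial C}\rho_2$, and assume that
\begin{equation}\label{pinch}
\min_{\partial V}\big(s_0+\rho_1-2(\rho_{2M}-\rho_1)\big)>0 .
\end{equation}
Then every solution of \eqref{nlw} satisfies
\[
\lim_{t\to\infty}\int_\Omega|u(t,x)|^6\,dx=0 .
\]
More precisely, for all $T\ge2$,
\begin{equation}\label{rate}
\int_\Omega|u(T,x)|^6dx\lesssim\frac{\log T}{T}\,E
+\int_\Omega\min\Big(1,\frac{\langle x\rangle}{T}\Big)
\Big(e(u)+\frac{u^2}{\langle x\rangle^2}\Big)(0,x)\,dx .
\end{equation}
\end{theorem}

\begin{remark}
The limit is \cite[Theorem 1.1]{AS}. The obstacle is also assumed there to be
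non-trapping, which we need only for the corollary below. For compactly supported
data, the right side of \eqref{rate} is at most a constant, depending on the
data, times $T^{-1}\log T$.
\end{remark}

As in \cite{BSS09,AS}, the decay implies scattering.

\begin{corollary}\label{cor}
Suppose in addition that $V$ is non-trapping. Then
$u\in L^5(\R;L^{10}(\Omega))\cap L^4(\R;L^{12}(\Omega))$, and there are unique
finite energy solutions $v_\pm$ of $\Box v=0$, $v|_{\R\times\partial\Omega}=0$,
such that
\[
\lim_{t\to\pm\infty}\|\nabla_{t,x}(u-v_\pm)(t)\|_{L^2(\Omega)}=0 .
\]
\end{corollary}

\section{The geometry of the obstacle}\label{sec:geom}

Let $C\supset V$ be a compact convex body whose boundary is smooth and has
positive principal curvatures. Let $\nu$ and $n$ be the outward unit normals of
$C$ and $V$. We recall the definition from \cite{L87,AS}.

\begin{definition}
The obstacle $V$ is \emph{illuminated from the exterior} by $C$ if each
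$x_0\in\partial V$ is the endpoint of exactly one ray
\[
\{y+s\nu(y):s\ge s_0\}\subset\overline\Omega,\qquad y\in\partial C,\quad s_0\le0,
\]
and these rays are pairwise disjoint.
\end{definition}

In \eqref{pinch}, $\rho_1$ is evaluated at the point $y$ associated with $x_0$.

\subsection{The illuminating coordinates}
The next lemma contains all the geometry that we need. The coordinates $(y,s)$
come from \cite{BK74,L87} and the function $\rho$ from \cite{AS}. We include the
proof.

\begin{lemma}\label{geom}
Under the hypotheses of Theorem~\ref{main} there is a function
$\rho\in C^\infty(\overline\Omega)$, with $\rho\simeq\langle x\rangle$, such that
$\nu=\nabla\rho$ and $\mu=\rho\Delta\rho-2$ have the following properties.
\begin{enumerate}
\item[(i)] $|\nu|=1$ in $\overline\Omega$, and $\nu\cdot n\ge0$ on $\partial V$.
\item[(ii)] $\rho\,D^2\rho\ge I-\nu\otimes\nu$ as quadratic forms.
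\item[(iii)] $0\le\mu\le m(\rho)$, where $m(r)=\theta/(1+r/B)$ for some constants
$0<\theta<1$ and $B>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi(y,s)=y+s\nu(y)$, and let $\tau_1,\tau_2$ be orthonormal principal
directions at $y$. Since $d\nu(\tau_i)=\tau_i/\rho_i$,
\begin{equation}\label{dphi}
d\Phi(\partial_s)=\nu(y),\qquad d\Phi(\tau_i)=(1+s/\rho_i)\,\tau_i .
\end{equation}
By \eqref{pinch} we have $s+\rho_i>0$ along every ray, so $\Phi$ is a local
diffeomorphism there.

We first check that the rays fill $\overline\Omega$. The map $x_0\mapsto(y,s_0)$ is
continuous, by compactness and the uniqueness in the definition. The map
$x_0\mapsto y$ is injective, since the rays are disjoint. By invariance of domain
it is a homeomorphism of $\partial V$ onto $\partial C$, so $s_0$ is a continuous
function of $y\in\partial C$. On $\{s\ge s_0(y)\}$ the map $\Phi$ is injective and
proper, and it sends $\{s=s_0(y)\}$ onto $\partial V$. Hence $\Phi(\{s>s_0(y)\})$
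is open and closed in $\Omega$, and so equals $\Omega$. Thus $y$ and $s$ are smooth
functions of $x\in\overline\Omega$.

Set $\rho=s+\rho_{2M}$. It is positive and $\rho-|x|$ is bounded, so
$\rho\simeq\langle x\rangle$. By \eqref{dphi}, $\nabla\rho=\nu(y)$. The ray from
$x_0$ stays in $\overline\Omega$, so $\nu\cdot n\ge0$ at $x_0$. This gives (i).
Again by \eqref{dphi}, the matrix $\rho D^2\rho$ has eigenvalue $0$ on $\nu$, and
eigenvalue
\[
\frac{\rho}{s+\rho_i}=1+\mu_i,\qquad
\mu_i=\frac{\rho_{2M}-\rho_i}{s+\rho_i}\ge0,
\]
on $\tau_i$. This gives (ii), and $\mu=\mu_1+\mu_2\ge0$. Finally, by \eqref{pinch},
\[
\mu\le\eta:=\max_{\partial V}\frac{2(\rho_{2M}-\rho_1)}{s_0+\rho_1}<1,
\qquad
\rho\mu=\sum_{i=1}^2(1+\mu_i)(\rho_{2M}-\rho_i)\le3\rho_{2M}.
\]
Therefore $(1+\rho/B)\mu\le\eta+3\rho_{2M}/B=:\theta$, and $\theta<1$ if $B$ is
large.
\end{proof}

\begin{remark}
Only the conclusions of Lemma~\ref{geom} are used below. In particular, nothing
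changes if one defines illumination by asking that $(y,s)$ be coordinates on
$\overline\Omega$, which allows the rays to run along $\partial V$.
\end{remark}

From now on $\partial_s=\nu\cdot\nabla$.

\begin{lemma}\label{hardy}
For $w\in\dot H^1_0(\Omega)$ we have
$\|\partial_sw+w/\rho\|_{L^2}\le\|\nabla w\|_{L^2}$. In particular
$\|w/\rho\|_{L^2}\le2\|\nabla w\|_{L^2}$.
\end{lemma}

\begin{proof}
By density we may take $w\in C_c^\infty(\Omega)$. Since
$\dv(\nu/\rho)=(1+\mu)/\rho^2$,
\[
\int_\Omega\Big(\partial_sw+\frac w\rho\Big)^2dx
=\int_\Omega\Big((\partial_sw)^2+\frac\nu\rho\cdot\nabla(w^2)+\frac{w^2}{\rho^2}\Big)dx
=\int_\Omega\Big((\partial_sw)^2-\mu\frac{w^2}{\rho^2}\Big)dx .
\]
The claim follows from $\mu\ge0$ and $|\nu|=1$.
\end{proof}

\section{Proof of the $L^6$ decay (Theorem \ref{main})}

Fix $T\ge2$. Fix also a smooth nonincreasing function $\chi$, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$.

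We begin with finite speed of propagation. From
$\partial_te(u)=\dv(\partial_tu\,\nabla u)$ and the Dirichlet condition we get, for
any $a\in\R$,
\begin{equation}\label{speed}
\frac{d}{dt}\int_\Omega\chi(\rho-a-t)\,e(u)\,dx
=-\int_\Omega\chi'(\rho-a-t)\big(e(u)+\partial_tu\,\partial_su\big)dx\ge0 .
\end{equation}
This classical computation is justified for finite energy solutions in
Section~\ref{sec:reg}. For $0\le t\le T$, comparing the times $0$ and $t$ with
$a=T-t$ gives
\[
\int_\Omega\chi(\rho-T)\,e(u)(t,x)\,dx\ge\int_{\rho\le T-t}e(u)(0,x)\,dx .
\]
Integrating in $t$, we obtain
\begin{equation}\label{inside}
\int_0^T\!\!\int_\Omega\chi(\rho-T)\,e(u)\,dx\,dt
\ge TE-\int_\Omega\min(\rho,T)\,e(u)(0,x)\,dx .
\end{equation}

The other ingredient is the following inequality, proved in
Section~\ref{sec:prop}.

\begin{proposition}\label{prop}
Let $f\in C^\infty([0,\infty))$ be concave, with $f(0)=0$ and $f(r)$ constant for
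large $r$. Put
\[
\M(t)=-\int_\Omega f(\rho)\,\partial_tu\Big(\partial_su+\frac u\rho\Big)dx .
\]
Then
\[
\M(T)-\M(0)\ge\int_0^T\!\!\int_\Omega
\Big(f'(\rho)-\mu\frac{f(\rho)}{\rho}\Big)e(u)\,dx\,dt .
\]
\end{proposition}

We apply it with $f$ defined by
\begin{equation}\label{weight}
f(0)=0,\qquad f'(r)=\Big(1+\frac{m(r)}{1-\theta}\Big)\chi(r-T).
\end{equation}
This $f$ is concave, because $f'$ is a product of nonnegative nonincreasing
functions. Since $m\le\theta$ and $\int_0^{T+1}m\lesssim\log T$,
\begin{equation}\label{size}
0\le f(r)\le\frac{\min(r,T+1)}{1-\theta},\qquad \sup f=T+O(\log T).
\end{equation}
In particular $\mu f(\rho)/\rho\le m(\rho)/(1-\theta)$, and so
\begin{equation}\label{absorb}
f'(\rho)-\mu\frac{f(\rho)}\rho
\ge\chi(\rho-T)-\frac{m(\rho)}{1-\theta}\big(1-\chi(\rho-T)\big)
\ge\chi(\rho-T)-\frac{B}{(1-\theta)T}.
\end{equation}

Let
\[
D=\int_\Omega\min(\rho,T)\Big(e(u)+\frac{u^2}{\rho^2}\Big)(0,x)\,dx .
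\]
By \eqref{size}, $|\M(0)|\lesssim D$. Proposition~\ref{prop}, \eqref{absorb} and
\eqref{inside} therefore give
\begin{equation}\label{lower}
\M(T)\ge TE-O(E+D).
\end{equation}
On the other hand, by Cauchy--Schwarz, Lemma~\ref{hardy} and \eqref{size},
\begin{equation}\label{upper}
\begin{aligned}
\M(T)&\le(\sup f)\int_\Omega\frac{|\partial_tu|^2+|\nabla u|^2}{2}(T,x)\,dx\\
&\le T\Big(E-\frac16\int_\Omega u^6(T,x)\,dx\Big)+O(E\log T).
\end{aligned}
\end{equation}
Comparing \eqref{lower} with \eqref{upper}, we find
\[
T\int_\Omega u^6(T,x)\,dx\lesssim E\log T+D .
\]
This is \eqref{rate}, since $\rho\simeq\langle x\rangle$. By Lemma~\ref{hardy} the
function $(e(u)+u^2/\rho^2)(0,\cdot)$ is integrable, so $D/T\to0$ as $T\to\infty$
by dominated convergence. This proves Theorem~\ref{main}.\qed

\section{Proof of the differential inequality (Proposition \ref{prop})}
\label{sec:prop}

\subsection{The divergence identity}
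Write $f,f',f''$ for the values of these functions at $\rho$, and put
\[
X=f\nu,\qquad q=f/\rho,\qquad Nu=X\cdot\nabla u+qu,
\]
so that $\M=-\int_\Omega\partial_tu\,Nu\,dx$. For smooth $u$, the product rule gives
the usual Morawetz identity
\begin{equation}\label{identity}
(\Box u+u^5)\,Nu=\partial_t(\partial_tu\,Nu)+\dv P+R,
\end{equation}
where
\begin{align*}
P&=\Big(\frac{|\nabla u|^2-|\partial_tu|^2}{2}+\frac{u^6}{6}\Big)X
-(Nu)\nabla u+\frac{u^2}{2}\nabla q,\\
R&=DX(\nabla u,\nabla u)
+\Big(\frac{\dv X}{2}-q\Big)\big(|\partial_tu|^2-|\nabla u|^2\big)
+\Big(q-\frac{\dv X}{6}\Big)u^6-\frac{\Delta q}{2}\,u^2 .
\end{align*}
On $\partial V$ we have $u=\partial_tu=0$ and $\nabla u=(\partial_nu)n$, so
$P\cdot n=-\frac12f\,(\nu\cdot n)|\partial_nu|^2$. The outward normal of $\Omega$ is
$-n$. For a solution of \eqref{nlw}, integration over $\Omega$ thus gives
\begin{equation}\label{derivative}
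\M'(t)=\int_\Omega R\,dx+\frac12\int_{\partial V}f\,(\nu\cdot n)|\partial_nu|^2\,d\sigma .
\end{equation}

\subsection{The signs of the terms}
The function $f$ is concave, vanishes at $0$ and is eventually constant. Hence
\[
0\le f'\le q .
\]
In particular, the boundary term in \eqref{derivative} is nonnegative by
Lemma~\ref{geom}(i). By Lemma~\ref{geom}(ii),
\[
DX=f'\,\nu\otimes\nu+q\rho D^2\rho\ge f'I,\qquad \dv X=f'+(2+\mu)q .
\]
Viewed as a function of $\rho$, $q$ satisfies $q'=(f'-q)/\rho\le0$ and
$\rho q''+2q'=f''$. Therefore
\[
\Delta q=q''+\frac{2+\mu}{\rho}\,q'=\frac{f''+\mu q'}{\rho}\le0 .
\]
Substituting in $R$, and then using $\mu q\ge0$ and $4q-f'\ge f'$, we get
\[
R\ge(f'+\mu q)\frac{|\partial_tu|^2}{2}+(f'-\mu q)\frac{|\nabla u|^2}{2}
+(4q-f'-\mu q)\frac{u^6}{6}\ge(f'-\mu q)\,e(u).
\]
Integrating \eqref{derivative} over $[0,T]$ yields the proposition.

\subsection{Finite energy solutions}\label{sec:reg}
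It remains to justify the integrations by parts here and in \eqref{speed}. Let
$u_\delta$ be the convolution of $u$ with a mollifier in the variable $t$ alone.
Since $u^5\in L^1_{\rm loc}(\R;L^2)$, the function
$\Delta u_\delta=\partial_t^2u_\delta+(u^5)_\delta$ is smooth in $t$ with values in
$L^2$. By elliptic regularity, $u_\delta$ is smooth in $t$ with values in
$H^2_{\rm loc}(\overline\Omega)$, and it vanishes on $\partial V$. This is enough to
apply \eqref{identity} and the divergence theorem to $u_\delta$ on bounded regions.
There is no contribution from infinity: for fixed $f$, the quantities $|P|$, $|R|$
and $|\partial_tu_\delta\,Nu_\delta|$ are bounded by a constant times
$e(u_\delta)+u_\delta^2/\rho^2$, which is integrable by Lemma~\ref{hardy}.

Thus Proposition~\ref{prop} and the time-integrated form of \eqref{speed} hold for
$u_\delta$, up to errors in which $\Box u_\delta+u_\delta^5$ is integrated against
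$Nu_\delta$ or $\chi\,\partial_tu_\delta$. These two factors are bounded in
$L^\infty([0,T];L^2)$, while
\[
\Box u_\delta+u_\delta^5=u_\delta^5-(u^5)_\delta\longrightarrow0
\quad\text{in }L^1([0,T];L^2)
\]
because $u\in L^5_{\rm loc}(\R;L^{10})$. So the errors tend to zero. All other terms
in the two inequalities converge, since
$(u_\delta,\partial_tu_\delta)\to(u,\partial_tu)$ in
$C([0,T];\dot H^1_0\times L^2)$.\qed

\section{Proof of scattering (Corollary \ref{cor})}

We follow the argument of \cite{BG99,BSS09}. Outside a non-trapping obstacle with
smooth boundary, the following Strichartz estimate holds
\cite[Section 4]{BSS09}. If $w$ satisfies the Dirichlet condition and $J$ is an
interval containing $t_0$, then
\[
\|w\|_{L^5(J;L^{10})}+\|w\|_{L^4(J;L^{12})}
\le c\big(\|\nabla_{t,x}w(t_0)\|_{L^2}+\|\Box w\|_{L^1(J;L^2)}\big),
\]
with $c$ depending only on $\Omega$. Let $Y(S)$ be the left side for $w=u$ and
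$J=[t_0,S]$. It is finite because $u^5\in L^1_{\rm loc}(\R;L^2)$, it is continuous in
$S$, and $Y(t_0)=0$. Since $\|u^5\|_{L^2}\le\|u\|_{L^6}\|u\|_{L^{12}}^4$,
\[
Y(S)\le c\sqrt{2E}+c\Big(\sup_{t\ge t_0}\|u(t)\|_{L^6}\Big)Y(S)^4 .
\]
By Theorem~\ref{main} the supremum is as small as we wish when $t_0$ is large. A
continuity argument then gives $Y(S)\le2c\sqrt{2E}$ for all $S\ge t_0$. Applying
the same argument to $u(-t,x)$, we obtain
$u\in L^5(\R;L^{10})\cap L^4(\R;L^{12})$.

In particular $u^5\in L^1(\R;L^2)$. Let $U(t)$ be the unitary group of the linear
Dirichlet problem on $\dot H^1_0\times L^2$. By Duhamel's formula,
$U(-t)(u(t),\partial_tu(t))$ converges as $t\to\pm\infty$. The limits are the
Cauchy data of $v_\pm$, which are unique because $U(t)$ is unitary.\qed

\end{document}
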